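# Non-minimal RT surfaces and the limits of the connected wedge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connected wedge theorem says that scattering in an asymptotically AdS$_3$ bulk requires $O(1/G_N)$ mutual information between two boundary regions. For symmetric configurations in the conical defect and BTZ geometries, Caminiti, Friedman-Shaw, May, Myers and Papadoulaki found a stronger requirement, $u<d$, which constrains an extremal surface that need not be minimal. We define this surface without reference to symmetry or topology. We then prove a sharp, quantitative form of $u<d$ for signals injected at the boundary of a general asymptotically AdS$_3$ spacetime, allowing time dependence and any matter obeying the null energy condition. We also settle whether the regions-based connected wedge theorem extends to higher dimensions: it does not. In the AdS vacuum of every dimension above three, we construct bulk scattering processes whose decision regions have a disconnected entanglement wedge.

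## 1 Introduction

In AdS/CFT, boundary entanglement fixes the areas of bulk extremal surfaces through the Ryu–Takayanagi (RT) formula [1]. It also constrains the bulk causal structure. Two signals can sometimes meet in the bulk and go on to reach two output regions, although no such meeting is possible on the boundary. In three bulk dimensions, the connected wedge theorem [2–5] then forces two boundary "decision regions" $\hat{\mathcal V}_1$ and $\hat{\mathcal V}_2$ to have a connected entanglement wedge.

Caminiti, Friedman-Shaw, May, Myers and Papadoulaki [6] discovered that scattering can demand more. In the conical defect and BTZ geometries, they compared a disconnected candidate wedge $d$ with two connected ones: $o$, which contains the massive object, and $u$, which does not. Using the same letters for the lengths, the theorem gives $\min(u,o)<d$. For equal intervals on a static slice, they showed by direct calculation that scattering requires $u<d$, even when $o$ is the true RT surface. They asked whether this persists in other geometries. They also noted that the status of the theorem in higher dimensions is unknown, an earlier claim of a proof having been corrected in [5].

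Later work has mostly addressed the opposite implication. Caminiti, Lima and Myers [7] showed that $u<d$ is sufficient for scattering in a broad class of locally AdS$_3$ geometries, and that matter spoils this converse. Following a proposal of [8], the papers [9–11] relate connected wedges to an enlarged scattering region and bound the mutual information. A different link between scattering and non-minimal surfaces, through the python's lunch conjecture, is studied in [12]. To our knowledge, neither the general necessity of $u<d$ nor the higher-dimensional question has been resolved.

Here we address both. We define $u$ in any spacetime by shrinking extremal wedges as far as possible while they still contain the input wedges and the RT surface $\gamma$ of the outputs. Theorem 1 states that
$$
d-u\ \ge\ 2|\mathfrak r|-2|\gamma_0| . \tag{1.1}
$$
The ridge $\mathfrak r$ is the past edge of the scattering region, and $\gamma_0$ is the part of $\gamma$ which neither input can reach. In three dimensions, we show that a single scattering event forces $\gamma_0$ to be empty. This gives $u<d$ (Theorem 2). As in the examples of [6], we take $\gamma$ to be connected and inject the signals at boundary points. Inputs spread over whole entanglement wedges need one further hypothesis, stated in the theorem.

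In higher dimensions, scattering no longer forces $\gamma_0$ to be empty, and the connected wedge theorem itself is false (Theorem 3). The counterexample lives in the vacuum. Its inputs are points, and its outputs are two complementary, slightly deformed hemispheres.

Section 2 defines $u$. Section 3 proves Theorems 1 and 2, and section 4 constructs the counterexample. We discuss the results in section 5. Two lemmas used along the way are proved in appendices A and B.

### 1.1 Summary of notation

- Hats mark boundary regions and boundary causal sets. Causal and chronological futures and pasts are $J^\pm$ and $I^\pm$.
- $\mathcal E(\hat{\mathcal A})$ is the closed entanglement wedge of $\hat{\mathcal A}$, and $\gamma_{\hat{\mathcal A}}$ is its covariant RT surface.
- An *extremal wedge* of $\hat{\mathcal A}$ is the closed domain of dependence of the region between $\hat{\mathcal A}$ and any homologous extremal surface. That surface is its *edge*.
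- $|\cdot|$ is codimension-2 area, which is length in three dimensions. The AdS radius is one.
- The bulk dimension is $n+3$. The letters $u$ and $d$ always denote areas.

## 2 Candidate wedges in general geometries

In this section, we state our assumptions, define $u$, and check that the definition agrees with that of [6].

### 2.1 Geometries and boundary regions

We work in classical gravity under the following standard assumptions.

**(A1)** The spacetime is smooth and AdS-hyperbolic, and obeys the null energy condition. All asymptotic boundaries are included, so the total state is pure.

**(A2)** Entanglement wedges exist, are nested, and respect boundary causality [13, 14]. That is, $\mathcal E(\hat{\mathcal A})$ and $J^\pm(\mathcal E(\hat{\mathcal A}))$ meet the boundary in $\hat{\mathcal A}$ and $\hat J^\pm(\hat{\mathcal A})$.

**(A3)** The maximin construction [13] applies inside any extremal wedge $\mathcal W$, as in [15–17]. Thus the least-area extremal surface in $\mathcal W$ homologous to $\hat{\mathcal A}$ is minimal on some Cauchy slice of $\mathcal W$, and the resulting wedges $\mathcal E_{\mathcal W}(\hat{\mathcal A})$ are nested.

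We stay away from ties between least-area surfaces, take Cauchy slices to be acausal, and compare surfaces with the same anchoring using a common cutoff. Conical defects are understood to be smoothed into small stars.

Assumption (A1) gives the *focusing property*. Consider a spacelike piece of the boundary of the future or past of an extremal surface. Sliding it along the null generators towards that surface cannot decrease its area. This holds also in the presence of creases and caustics [13, 18].

In three dimensions, let $\hat{\mathcal V}_1$ and $\hat{\mathcal V}_2$ be spacelike separated diamonds on one boundary cylinder, with past tips $c_i$ and future tips $b_i$. As in [6], we make the outputs as large as possible. The region $\hat{\mathcal R}_1$ is a diamond with spatial corners $b_1,b_2$, and $\hat{\mathcal R}_2$ is its causal complement, including any other boundaries. Enlarging the outputs only enlarges the scattering region, so our necessary conditions also apply to mixed states such as one-sided BTZ.

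The two outputs share an RT surface $\gamma$, and
$$
J^-(\mathcal E(\hat{\mathcal R}_1))\cap J^-(\mathcal E(\hat{\mathcal R}_2))=J^-(\gamma). \tag{2.1}
$$
The gaps between the decision regions are
$$
\hat{\mathcal X}_k=\hat{\mathcal R}_k\setminus \hat J^+(\hat{\mathcal V}_1\cup\hat{\mathcal V}_2). \tag{2.2}
$$
Let $\hat{\mathcal A}_1$ be the causal complement of $\hat{\mathcal X}_2$, and $\hat{\mathcal A}_2$ that of $\hat{\mathcal X}_1$. Then $\hat{\mathcal A}_j$ contains $\hat{\mathcal V}_1$, $\hat{\mathcal V}_2$ and $\hat{\mathcal R}_j$.

Sections 2.2 and 3.1 apply in any dimension, provided the outputs are complementary and $\hat{\mathcal V}_1,\hat{\mathcal V}_2,\hat{\mathcal X}_1,\hat{\mathcal X}_2$ tile a boundary Cauchy slice, with each $\hat{\mathcal V}$ bordering only $\hat{\mathcal X}$'s and vice versa. In three dimensions this is automatic.

### 2.2 The $u$ candidate

Call an extremal wedge of $\hat{\mathcal A}_j$ *admissible* if it contains $\mathcal E(\hat{\mathcal V}_1)$, $\mathcal E(\hat{\mathcal V}_2)$ and $\mathcal E(\hat{\mathcal R}_j)$. By nesting, $\mathcal E(\hat{\mathcal A}_j)$ is admissible.

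Let $\mathcal W_j$ be an admissible wedge which contains no smaller one. Its existence is clear when there are finitely many extremal surfaces. In general it follows as for outermost wedges in [17], since the limit of a decreasing chain of admissible wedges is admissible. Writing $u_j$ for the edge of $\mathcal W_j$, we define
$$
u=|u_1|+|u_2|,\qquad d=|\gamma_{\hat{\mathcal V}_1}|+|\gamma_{\hat{\mathcal V}_2}| . \tag{2.3}
$$
The surfaces $u_1$ and $u_2$ lie on opposite sides of $\gamma$. Together they bound $\mathcal W_1\cap\mathcal W_2$, which is a candidate entanglement wedge for $\hat{\mathcal V}_1\cup\hat{\mathcal V}_2$. Hence, at leading order,
$$
I(\hat{\mathcal V}_1:\hat{\mathcal V}_2)\ge \frac{d-u}{4G_N}. \tag{2.4}
$$

Although $u_j$ need not be globally minimal, it is minimal from one side.

**Lemma 1.** *On some Cauchy slice of $\mathcal W_j$, the edge $u_j$ has least area among surfaces homologous to $\hat{\mathcal A}_j$.*

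*Proof.* The RT surfaces of $\hat{\mathcal V}_1$, $\hat{\mathcal V}_2$ and $\hat{\mathcal R}_j$ lie in $\mathcal W_j$, so restricting to $\mathcal W_j$ does not change their wedges. By the nesting in (A3), $\mathcal E_{\mathcal W_j}(\hat{\mathcal A}_j)$ contains all three and is admissible. It therefore equals $\mathcal W_j$, and (A3) supplies the slice. ∎

Now take any configuration of [6] in which their $u$ candidate exists, with $\hat{\mathcal R}_1$ the smaller output. The wedges of $\hat{\mathcal V}_1$, $\hat{\mathcal V}_2$ and $\hat{\mathcal R}_1$ are then causal wedges. The causal wedge of $\hat{\mathcal A}_1$ is bounded by the geodesic which leaves the massive object outside (appendix B of [6]), so it is admissible. Every extremal wedge contains the causal wedge, so this is $\mathcal W_1$.

The edge $u_2$ lies in $\mathcal E(\hat{\mathcal R}_1)$, which is a piece of pure AdS$_3$. It is thus the unique geodesic there that spans $\hat{\mathcal X}_1$. So (2.3) reproduces the $u$ of [6], including the cases with $o<u$.

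## 3 Holographic scattering implies $u<d$

In this section, we prove (1.1), and then show that in three dimensions scattering removes its last term.

### 3.1 An area inequality

Define
$$
\mathcal F_i=J^+(\mathcal E(\hat{\mathcal V}_i)),\qquad \mathcal F=\mathcal F_1\cup\mathcal F_2,
$$
$$
\mathfrak r=\partial\mathcal F_1\cap\partial\mathcal F_2\cap I^-(\gamma),\qquad \gamma_0=\gamma\setminus\operatorname{int}\mathcal F . \tag{3.1}
$$
One generator of $\partial\mathcal F_i$ passes through each point of $\gamma_{\hat{\mathcal V}_i}$, which we call its *foot*. The generator arrives along the past horizon of $\mathcal E(\hat{\mathcal V}_i)$ and continues outwards. The feet have total area $d$.

**Theorem 1.** *In the setting of section 2, $\ d-u\ge 2|\mathfrak r|-2|\gamma_0|$.*

The proof adapts the "lift and slope" construction of May, Penington and Sorce [3, 4], which bounds the area of the minimal surface. Here we must also keep the comparison surface inside $\mathcal W_j$, and we assume nothing about how the lightsheets intersect.

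*Proof.* Write $\mathcal E_k=\mathcal E(\hat{\mathcal R}_k)$ and let $\{j,k\}=\{1,2\}$. Extend the slice of Lemma 1 to a full Cauchy slice $\Sigma_j$, and set
$$
\Omega_k=(\Sigma_j\cap\operatorname{int}\mathcal E_k)\setminus\mathcal F .
$$
By admissibility, points of $\Sigma_j\setminus\mathcal W_j$ are spacelike from $\mathcal E_j$ and from both input wedges. They therefore lie in $\Omega_k$. By (A2) and (2.2), $\Omega_k$ meets the conformal boundary in a slice of $\hat{\mathcal X}_k$. So $\partial\Omega_k$ lies in $\mathcal W_j$ and is homologous to $\hat{\mathcal A}_j$. Lemma 1 gives
$$
u\le|\partial\Omega_1|+|\partial\Omega_2| . \tag{3.2}
$$

Next we send each point $q\in\partial\Omega_k$ either to a foot or to a point of $\gamma_0$. Note that $q\in\mathcal E_k$ and $q\notin\operatorname{int}\mathcal F$. There are three cases.

1. If $q\in\operatorname{int}\mathcal E_k$, then $q\in\partial\mathcal F$. Slide it to the foot of its generator.
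2. If $q$ lies on $\gamma$ or on the future horizon of $\mathcal E_k$, slide it back to $\gamma$. It lands in $\gamma_0$, because $\operatorname{int}\mathcal F$ is a future set.
3. If $q$ lies on the past horizon of $\mathcal E_k$, slide it forwards along that horizon. If it meets $\mathcal F$ before reaching $\gamma$, stop at the first such point and slide from there along $\partial\mathcal F$ to a foot. Otherwise it lands in $\gamma_0$.

Each slide runs towards the extremal surface which emits the lightsheet, so none decreases area. The slides shrink to nothing at the anchor points, so they respect the common cutoff. It remains to count how often each target is used.

*Each point of $\gamma_0$ is used at most twice.* For given $k$, a point to the future of $\Sigma_j$ can be reached only by case 3, and any other point only by case 2. In either case there is one relevant generator, and it meets $\Sigma_j$ at most once.

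*Each foot is used at most once.* In cases 1 and 3, we join a generator of $\partial\mathcal F$ at a point of $\mathcal E_k\setminus J^+(\gamma)$. Any causal curve between $\mathcal E_1$ and $\mathcal E_2$ passes through $\gamma$, so one generator cannot be joined for both values of $k$.

Now fix $k$. Case 1 joins the generator where it crosses $\Sigma_j$ inside $\operatorname{int}\mathcal E_k$. Case 3 joins it on the past horizon of $\mathcal E_k$, on or after $\Sigma_j$. A causal curve can meet that horizon only before it enters $\operatorname{int}\mathcal E_k$, so the two cases exclude each other. Case 1 cannot occur twice, since $\Sigma_j$ is acausal. Nor can case 3: a generator which meets the achronal horizon twice runs along it, and a horizon generator carries at most one point $q$.

*Feet of total area at least $2|\mathfrak r|$ are never used.* Each point of $\mathfrak r$ lies on a generator of $\partial\mathcal F_1$ and on a generator of $\partial\mathcal F_2$. These are distinct, since the input wedges are spacelike separated. Beyond their meeting point, both enter $\operatorname{int}\mathcal F$. Their portions on $\partial\mathcal F$ therefore lie in $I^-(\gamma)$ and miss both $\mathcal E_k$. By focusing, their feet have area at least $|\mathfrak r|$ on each $\gamma_{\hat{\mathcal V}_i}$.

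Altogether, $|\partial\Omega_1|+|\partial\Omega_2|\le d-2|\mathfrak r|+2|\gamma_0|$. With (3.2), this proves the theorem. ∎

### 3.2 Holographic scattering in three dimensions

By (2.1), scattering means that *some* point of $\gamma$ can be reached by *both* inputs. To use Theorem 1, we need *every* point of $\gamma$ to be reached by *at least one* input. In the presence of matter, one might worry that $\gamma$ leaves a lightcone and re-enters it. The next lemma, proved in appendix A, rules this out.

**Lemma 2.** *In three dimensions, assume (A1). Let $c$ be a boundary point and $\sigma$ a compact segment of a spacelike bulk geodesic. If both endpoints of $\sigma$ lie outside $I^+(c)$, then all of $\sigma$ does.*

**Theorem 2.** *Consider an asymptotically AdS$_3$ spacetime satisfying (A1)–(A3), and suppose that $\gamma$ is connected. If the scattering region*
$$
J^+(c_1)\cap J^+(c_2)\cap J^-(\mathcal E(\hat{\mathcal R}_1))\cap J^-(\mathcal E(\hat{\mathcal R}_2)) \tag{3.3}
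$$
*has nonempty interior, then*
$$
d-u\ge2|\mathfrak r|>0 . \tag{3.4}
$$
*The same holds with $J^+(c_i)$ enlarged to $\mathcal F_i$, provided that each $\gamma\cap\operatorname{int}\mathcal F_i$ is connected.*

*Proof.* The geodesic $\gamma$ runs from $b_1$ to $b_2$. Near $b_1$ it lies in $I^+(c_1)$. Near $b_2$ it does not, by (A2). Lemma 2 then shows that $\gamma\cap I^+(c_1)$ is a single ray ending at $b_1$. Likewise, $\gamma\cap I^+(c_2)$ is a ray ending at $b_2$.

Let $p$ be an interior point of (3.3). By (2.1), some point of $\gamma$ lies to the future of $p$, and it belongs to both rays. The rays therefore cover $\gamma$, so $\gamma_0=\emptyset$. In the second version of the theorem, the sets $\gamma\cap\operatorname{int}\mathcal F_i$ are rays by hypothesis, and the same reasoning applies. Theorem 1 now gives $d-u\ge2|\mathfrak r|$.

To see that $|\mathfrak r|>0$, take an earliest point $p_0$ of the compact set $\mathcal F_1\cap\mathcal F_2\cap J^-(p)$. It is a bulk point, since there is no boundary scattering. It lies in neither input wedge, since these are spacelike separated. If it lay in $\operatorname{int}\mathcal F_1$, we could move it to the past along a causal curve from $\mathcal E(\hat{\mathcal V}_2)$ and stay in the set. The same holds with the labels exchanged. Thus $p_0\in\mathfrak r$. The two lightsheets share no generator, so near $p_0$ they cross along a spacelike curve, which has positive length. ∎

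Theorem 2 contains the necessity of $u<d$ found in [6]. It also covers unequal and boosted intervals, rotating geometries, stars and collapsing matter.

The bound (1.1) is sharp, for either sign of $d-u$. In Poincaré AdS$_3$ with $x^\pm=t\pm x$, choose $\mathcal F_1=\{x^+\ge0\}$ and $\mathcal F_2=\{x^-\ge0\}$. Put the future tips at $(x^+,x^-)=(B,-a)$ and $(-a,B)$, with $a,B>0$. Regulated geodesic lengths are $\ln|\Delta x^+\Delta x^-|$, which gives $d-u=2\ln(B/a)$. The geodesic $\gamma$ is a semicircle of radius $(a+B)/2$ at $t=(B-a)/2$.

- For $B>a$, $\gamma_0$ is empty. The ridge is $\{x^\pm=0,\ a<z<B\}$, of length $\ln(B/a)$.
- For $B<a$, the ridge is empty. The set $\gamma_0$ is the arc $|x|\le(a-B)/2$, of length $\ln(a/B)$.

In both cases (1.1) is an equality.

## 4 Holographic scattering in higher dimensions

In this section, we show that the regions-based connected wedge theorem, as stated in [4, 6], fails in every bulk dimension above three.

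**Theorem 3.** *For each $n\ge1$, the boundary of pure global AdS$_{n+3}$ contains points $c_1,c_2$ and complementary regions $\hat{\mathcal R}_1,\hat{\mathcal R}_2$, each a smoothly deformed hemisphere, with the following properties.*

1. *The bulk scattering region (3.3) has nonempty interior.*
2. *The decision regions $\hat{\mathcal V}_i=\hat J^+(c_i)\cap\hat J^-(\hat{\mathcal R}_1)\cap\hat J^-(\hat{\mathcal R}_2)$ contain $c_i$, and lie in spacelike separated causal diamonds $\hat{\mathcal D}_i$.*
3. *$\mathcal E(\hat{\mathcal D}_1\cup\hat{\mathcal D}_2)$ is the disconnected wedge $\mathcal E(\hat{\mathcal D}_1)\cup\mathcal E(\hat{\mathcal D}_2)$.*

*Hence $\mathcal E(\hat{\mathcal V}_1\cup\hat{\mathcal V}_2)$ is disconnected, and $I(\hat{\mathcal V}_1:\hat{\mathcal V}_2)$ vanishes at order $1/G_N$. The RT surfaces of the two diamonds can be taken arbitrarily far apart.*

The idea is to let the boundary of the outputs enter the future of each input only in a small bump. The two bumps are placed far apart in a transverse direction. Deep in the bulk, the RT surface feels both bumps and is lifted into both futures. The proof occupies the rest of this section.

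### 4.1 Input and output regions

We use the Poincaré metric
$$
ds^2=\frac{-dx^+dx^-+dy^2+dz^2}{z^2},\qquad y\in\mathbb R^n ,
$$
and list coordinates as $(x^+,x^-,y,z)$. Let $\bar c_1$ and $\bar c_2$ be the points of the global boundary whose chronological futures meet this patch in $\{x^+>0\}$ and $\{x^->0\}$. They are the past tips of the two hemispheres bounded by $x^\pm=0$.

Fix smooth radial functions $f,g\ge0$ with $\int f>\int g$. We take $f$ to be supported in $|y|\le1$. We take $g$ to be supported in $|y|\le2$, with $g=2$ on $|y|\le1$. Choose $y_2=-y_1$ with $|y_1-y_2|=L>8$. For small $\eta>0$, let $S$ be the surface $x^\pm=\varphi_\pm(y)$, where
$$
\varphi_+=\eta\,[f(y-y_1)-g(y-y_2)],\qquad
\varphi_-=\eta\,[f(y-y_2)-g(y-y_1)] . \tag{4.1}
$$
There is a constant $K$, depending only on $f$ and $g$, such that $|\varphi_\pm|<h$ and $|\nabla\varphi_\pm|<h$ with $h=K\eta$. We require $h\le1/2$, so $S$ is acausal.

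Together with spatial infinity, $S$ is a smooth deformation of the equator. The outputs are the domains of dependence of its two sides, with $\hat{\mathcal R}_2$ on the side of large $x^-$. The reflection $x^+\leftrightarrow x^-$, $y\to-y$ exchanges the labels 1 and 2.

We will first fix $\eta$ small, then take $L$ large, and finally choose $c_i$ slightly to the timelike future of $\bar c_i$.

### 4.2 Scattering in the bulk

The RT surface of $S$ is not known exactly, so we compare $\hat{\mathcal R}_2$ with a region whose RT surface is known. Let $0\le\chi\le1$ be a sum of two fixed smooth bumps, equal to one within distance 3 of $y_1$ or $y_2$ and zero beyond distance 4. Set $\psi=\varphi_+-h^3\chi$. We fix $\eta$ so small that
$$
\int\psi=\eta\int(f-g)-K^3\eta^3\int\chi>0 . \tag{4.2}
$$
This choice does not depend on $L$.

For all $y$ and $y'$, with $r=|y-y'|$, we have
$$
\psi(y')\le\varphi_+(y)+\frac{r^2}{2h} . \tag{4.3}
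$$
If $\chi(y')=1$, this follows from $\varphi_+(y')-\varphi_+(y)\le hr\le r^2/(2h)+h^3/2$. If $\chi(y')<1$, then $\psi(y')\le0$. In that case either $\varphi_+(y)=0$, or else $r\ge1$ and $|\varphi_+(y)|<h\le r^2/(2h)$.

Let $\tilde S$ be the cut $x^+=\psi(y)$ of the null plane $x^-=h$. Let $\tilde{\mathcal R}$ be the set of boundary points with $x^->h$ which are spacelike from $\tilde S$.

We claim that $\tilde{\mathcal R}\subset\hat{\mathcal R}_2$. No point of $\tilde{\mathcal R}$ is in the past of $S$, since $\varphi_-<h$. A future-directed causal curve from the point $y$ of $S$ can cross the plane $x^-=h$ at $y'$ only if
$$
x^+\ge\varphi_+(y)+\frac{r^2}{h-\varphi_-(y)}\ge\psi(y'),
$$
where we used (4.3). The curve is then in the future of $\tilde S$, and cannot reach $\tilde{\mathcal R}$. So $\tilde{\mathcal R}$ is spacelike from $S$, which proves the claim. By nesting, $\gamma_{\tilde{\mathcal R}}\subset\mathcal E(\hat{\mathcal R}_2)$.

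In the vacuum, the RT surface of a cut of a null plane lies on the bulk null plane, and its profile obeys an exactly linear equation [19, 20]. Here it is given by $x^-=h$ and $x^+=\Psi(y,z)$, where $\Psi$ is the bounded solution of
$$
\partial_z^2\Psi-\frac{n+1}{z}\,\partial_z\Psi+\nabla_y^2\Psi=0,\qquad\Psi(y,0)=\psi(y).
$$
Thus, for a constant $k_n>0$,
$$
\Psi(y,z)=k_n\int d^ny'\,\frac{z^{n+2}\,\psi(y')}{(z^2+|y-y'|^2)^{n+1}} . \tag{4.4}
$$
On the support of $\psi$, we have $|y'|=L/2+O(1)$. Hence
$$
\Psi(0,L)=k_n\left(\tfrac45\right)^{n+1}L^{-n}\left[\int\psi+O(1/L)\right], \tag{4.5}
$$
which is positive for large $L$ by (4.2).

Choose $0<\varepsilon<\min\{h,\Psi(0,L)\}$ and let $p=(\varepsilon,\varepsilon,0,L)$. This point is in the timelike past of $(\Psi(0,L),h,0,L)\in\mathcal E(\hat{\mathcal R}_2)$. By the reflection symmetry, it is also in the timelike past of $\mathcal E(\hat{\mathcal R}_1)$. It lies in $I^+(\bar c_1)\cap I^+(\bar c_2)$ because $\varepsilon>0$. These conditions are open, so they survive the small shift from $\bar c_i$ to $c_i$. This proves property 1.

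### 4.3 The entanglement wedge is disconnected

Since the outputs are complementary, $\hat{\mathcal V}_i=\hat J^+(c_i)\cap\hat J^-(S)$. This contains $c_i$ for a small enough shift, because $S$ enters $I^+(\bar c_i)$.

Every point of $\hat{\mathcal V}_1$ lies to the past of a point of $S$ with $\varphi_+>0$. At such a point of $S$, we have $|y-y_1|<1$, $x^+<h$ and $x^-=-2\eta$. Set
$$
a=\eta,\qquad B=h+1/\eta,\qquad q_1=(B,-a,y_1),\qquad q_2=(-a,B,y_2).
$$
The boundary point $q_1$ is to the future of all these points, since $\Delta x^+\Delta x^->1$. By symmetry, we conclude that
$$
\hat{\mathcal V}_i\subset\hat{\mathcal D}_i:=\hat J^+(\bar c_i)\cap\hat J^-(q_i).
$$
The diamonds are spacelike separated, because $q_1\notin\hat J^+(\bar c_2)$ and $q_2\notin\hat J^+(\bar c_1)$. This proves property 2.

The two diamonds are balls which do not lie on a common flat slice, so the familiar static phase transition does not apply. We use the following result instead, proved in appendix B.

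**Lemma 3.** *In pure AdS$_{n+3}$ with $n\ge1$, consider a ball of radius $e^{-s}$ and the exterior of a concentric ball of radius $e^{s}$. Boost them about their common centre, along one axis, with rapidities $-\beta$ and $\beta$, where $|\beta|<s$. If $s>\pi/(4n)$, their joint entanglement wedge is disconnected.*

To bring the $\hat{\mathcal D}_i$ to this form, represent boundary points by null vectors $P\in\mathbb R^{2,n+2}$, normalized so that $-2P\cdot P'$ is the squared Minkowski interval. Let $Q_i$ represent $q_i$. Let $C_i$ represent $\bar c_i$, with $2C_1\cdot P=x^+$ and $2C_2\cdot P=x^-$. Then
$$
2C_i\cdot Q_i=B,\quad 2C_1\cdot Q_2=2C_2\cdot Q_1=-a,\quad 2C_1\cdot C_2=-1,\quad 2Q_1\cdot Q_2=-\ell^2,
$$
where $\ell^2=(a+B)^2+L^2$. The RT surface of $\hat{\mathcal D}_i$ is the locus orthogonal to the two vectors
$$
e_i=\frac{Q_i+\ell C_i}{\sqrt{\ell B}},\qquad t_i=\frac{Q_i-\ell C_i}{\sqrt{\ell B}} .
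$$
These satisfy $e_i^2=1$, $t_i^2=-1$, and $e_i\cdot t_j=0$ for all $i,j$. The remaining products define $s>\beta>0$ through
$$
-e_1\cdot e_2=\frac{\ell+a}{B}=\cosh2s,\qquad -t_1\cdot t_2=\frac{\ell-a}{B}=\cosh2\beta . \tag{4.6}
$$
The configuration of Lemma 3 has the same Gram matrix, with $t_i$ the time directions of the two balls and $e_i$ the unit normals which fix their radii. The two configurations are therefore related by an isometry.

For $L\ge3B$, we have $\cosh2s>3>\cosh(\pi/2)$. So $s>\pi/(4n)$, and Lemma 3 gives property 3. The distance $2s$ between the RT surfaces diverges as $L\to\infty$. The statements about the $\hat{\mathcal V}_i$ follow from nesting and from monotonicity of mutual information. This completes the proof of Theorem 3. ∎

## 5 Discussion

We have shown that the necessity of $u<d$ follows from focusing, and does not rely on the spacetime being locally AdS$_3$. It does rely on the bulk being three-dimensional. We close with some interpretive remarks, which are not used in the proofs, and with the remaining open cases.

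### 5.1 Boundary interpretation of $u$

In [6], $u$ was interpreted through entanglement among internal degrees of freedom, using an orbifold covering space. Our definition suggests a reading which needs no covering space. Suppose the outermost extremal wedge of $\hat{\mathcal A}_1$ is admissible, as it is in [6]. Then it equals $\mathcal W_1$. Since $|u_2|\ge|\gamma_{\hat{\mathcal X}_1}|$, eq. (3.4) gives
$$
S_{\rm outer}(\hat{\mathcal A}_1)+S(\hat{\mathcal X}_1)+\frac{|\mathfrak r|}{2G_N}\le S(\hat{\mathcal V}_1)+S(\hat{\mathcal V}_2), \tag{5.1}
$$
where $S_{\rm outer}=|u_1|/4G_N$. The area of an outermost extremal surface has been identified with a coarse-grained "simple" entropy [17], although that argument is developed mainly for compact surfaces. If it extends to subregions, (5.1) says that the correlations needed for scattering survive this coarse-graining.

### 5.2 What survives in higher dimensions

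Theorem 1 provides a replacement for the connected wedge theorem. For configurations as in section 2.1, we have $u<d$ in any dimension whenever $|\mathfrak r|>|\gamma_0|$. In particular, this holds when there is a ridge of positive area and every point of $\gamma$ lies in the timelike future of an input wedge.

In the counterexample, most of $S$ is reached by neither input. Its past contains a large region which can signal to both outputs but belongs to neither decision region. An agent there could swap entanglement onto $\hat{\mathcal V}_1$ and $\hat{\mathcal V}_2$ and announce the outcome to both outputs. This may explain how the boundary reproduces the scattering without large mutual information. The role of regions outside the $\hat{\mathcal V}_i$ has been raised before in three dimensions [3, 21].

### 5.3 Open cases

Theorem 3 uses extended outputs, so it does not decide the higher-dimensional version of the theorem in which the outputs are also points. In three dimensions, we have not removed the hypothesis that $\gamma\cap\operatorname{int}\mathcal F_i$ is connected, which Theorem 2 needs when the inputs lie beyond the causal wedges of the $\hat{\mathcal V}_i$. If that hypothesis fails, or if $\gamma$ has closed components, Theorem 1 still holds but its last term may be nonzero.

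## A Lightcones and spacelike geodesics

In this appendix, we prove Lemma 2 by a continuity argument, in the spirit of [13, 22].

We use Galloway's maximum principle ([23], Theorem III.4) in the following form. Let $\mathcal N$ be a smooth null hypersurface with future-directed expansion $\theta\ge0$. Let $\mathcal H$ be a $C^0$ past null hypersurface, such as $\partial J^+(c)$, with $\theta\le0$ in the support sense. If $\mathcal H$ touches $\mathcal N$ from the future side, then the two coincide near the point of contact.

For a boundary point $c$, the bulk generators of $\partial J^+(c)$ are past complete. The null energy condition then gives $\theta\le0$ in the support sense [23].

Suppose that $\sigma$ meets $I^+(c)$. Move $c$ to the future along a timelike boundary curve $c(\lambda)$, with $c(0)=c$. For $\lambda>0$, we have $J^+(c(\lambda))\subset I^+(c)$, so this set misses the endpoints of $\sigma$. It meets $\sigma$ for small $\lambda$. It misses $\sigma$ for large $\lambda$, since $\sigma$ is compact.

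The causal relation is closed, so there is a last point $c_*$ on the curve for which $Z=\sigma\cap J^+(c_*)$ is nonempty. Moreover, $\sigma$ misses $I^+(c_*)$, since otherwise we could move further. The set $Z$ is closed and avoids the endpoints of $\sigma$. We show that it is also open in $\sigma$, which is a contradiction.

Take $q\in Z$ and a generator of $\partial J^+(c_*)$ which reaches it. This generator is orthogonal to $\sigma$, since otherwise nearby points of $\sigma$ would lie in $I^+(c_*)$. Extend it to a congruence of past-directed null geodesics orthogonal to $\sigma$. Close to $q$, these sweep out a smooth null hypersurface $\mathcal N$.

The expansion of $\mathcal N$ vanishes on the geodesic $\sigma$. By the Raychaudhuri equation, $\theta\ge0$ to the past of $\sigma$. Also, $\mathcal N$ misses $I^+(c_*)$, because it lies in the past of $\sigma$. Hence $\partial J^+(c_*)$ touches $\mathcal N$ from the future along their common generator.

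The maximum principle makes the two hypersurfaces coincide near a point just before $q$. Following the generators of $\mathcal N$ forwards, we find that a neighbourhood of $q$ in $\sigma$ lies in $J^+(c_*)$. Thus $Z$ is open. ∎

## B Entanglement wedge of two boosted balls

In this appendix, we prove Lemma 3. We build a Cauchy slice through both RT surfaces, and show that their union is minimal on it by exhibiting a bit-thread flow [24].

### B.1 The slice

Let $H$ be the unit hemisphere with points $\omega=(\omega_1,\omega_\perp,\omega_z)$, where $\omega_\perp\in\mathbb R^n$ and $\omega_z>0$. It carries the hyperbolic metric $ds_H^2=d\omega^2/\omega_z^2$. Let $\kappa(\tau)=\beta\tau/s$ for $|\tau|\le s$, continued as a constant on either side. In Poincaré coordinates, define $\Sigma$ by
$$
(t,x,y,z)=e^\tau\,(\omega_1\sinh\kappa,\ \omega_1\cosh\kappa,\ \omega_\perp,\ \omega_z),\qquad\tau\in\mathbb R . \tag{B.1}
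$$
The leaves $\tau=\mp s$ are the RT surfaces of the two regions.

By the Cauchy–Schwarz inequality, the flat squared interval between two points of $\Sigma$ is at least $2e^{\tau+\tau'}(\cosh\Delta\tau-\cosh\Delta\kappa)$. This is positive for $\tau\ne\tau'$, since $|\beta|<s$. Thus $\Sigma$ is acausal. It has no edge and agrees with a flat slice for $\tau>s$, so it is a Cauchy slice. Its induced metric is
$$
ds^2=N^2d\tau^2+ds_H^2,\qquad N^2=\frac{1-\kappa'^2\omega_1^2}{\omega_z^2}. \tag{B.2}
$$

Let $\rho$ be the distance in $H$ from the geodesic $\omega_\perp=0$, so that $\sinh\rho=|\omega_\perp|/\omega_z$. With $\zeta$ the arclength along that geodesic,
$$
ds_H^2=d\rho^2+\cosh^2\!\rho\,d\zeta^2+\sinh^2\!\rho\,d\Omega_{n-1}^2,\qquad
N^2=\cosh^2\!\rho+(1-\kappa'^2)\frac{\omega_1^2}{\omega_z^2}. \tag{B.3}
$$

### B.2 The flow

Consider the smooth vector field $w=n^{-1}\tanh\rho\,\partial_\rho$ on $H$. From (B.3),
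$$
\operatorname{div}_H w=1,\qquad\frac{|w|}{N}\le\frac{\sinh\rho}{n\cosh^2\rho}\le\frac1{2n}. \tag{B.4}
$$
This is the step which needs $n\ge1$. Equality holds throughout only on the codimension-2 set where $\omega_1=0$ and $\sinh\rho=1$.

Let $\tau_0=\pi/(4n)<s$. Set $\alpha(\tau)=-\sin2n\tau$ for $|\tau|\le\tau_0$, continued as the constant $\pm1$ on either side, and define
$$
v=\frac{\alpha\,\partial_\tau-\alpha' w}{N}.
$$
The volume form on $\Sigma$ is $N\,d\tau\,d\mathrm{vol}_H$. Hence
$$
\operatorname{div}v=\frac{\alpha'(1-\operatorname{div}_Hw)}{N}=0,\qquad
|v|^2\le\alpha^2+\frac{\alpha'^2}{4n^2}=1 . \tag{B.5}
$$

Let $m\subset\Sigma$ be any surface homologous to the union of the two regions. Impose the cutoff $\omega_z\ge\epsilon$, which truncates $H$ to a compact set $H_\epsilon$. Apply Gauss's theorem to the complement of the homology region of $m$.

For small $\epsilon$, the surface $m$ meets the cutoff wall only near $\tau=\pm s$. The complement therefore includes the whole band $|\tau|\le\tau_0$ of the wall, which is the only part that carries flux. The flux leaving through this band is
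$$
-\int\alpha'\,d\tau\int_{H_\epsilon}\operatorname{div}_Hw=2\,\mathrm{vol}(H_\epsilon)=d ,
$$
where $d$ is the regulated area of the two leaves $\tau=\pm s$. All of this flux enters through $m$. Since $|v|\le1$, we obtain $|m|\ge d$.

If the homology region joins the two boundary regions, then $m$ has a piece of positive area in $|\tau|<\tau_0$. There $|v|<1$ almost everywhere on $m$, so $|m|$ exceeds $d$ by an amount which stays positive as $\epsilon\to0$.

Finally, suppose that an extremal surface $m'$ bounded an entanglement wedge joining the two regions. Project that wedge onto $\Sigma$ along its outgoing lightsheets, as in [13]. The result is a homology region which also joins them. By focusing, its boundary $m$ satisfies $|m|\le|m'|$. Hence $|m'|>d$, so $m'$ is not the RT surface. The entanglement wedge is therefore disconnected. ∎
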